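# Wave decay from the scaling field alone: a short proof by plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Wang proved pointwise decay for the wave equation in $\mathbb R^{1+3}$ using only translations and the scaling field. We give a short proof from one identity for plane waves, the fundamental theorem of calculus, and Archimedes' formula for the area of a spherical band. It treats all points $x$ at once, removes the $\delta$-losses, and gives the optimal weight. The same identity yields global existence for anisotropic cubic systems without $L^1$, support or structural hypotheses.

## 1. Known results and what is new

Write $\Box=-\partial_t^2+\Delta$, $\partial=(\partial_t,\nabla)$ and $S=t\partial_t+x\cdot\nabla$. Let $\Gamma^{\le k}$ denote the products of at most $k$ of the fields $\partial_1,\partial_2,\partial_3,S$. We use freely the relations
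$$\partial S=(S+1)\partial,\qquad \Box S=(S+2)\Box .$$
The symbol $\|\cdot\|$ is the $L^2$ norm at time $t$, over $\mathbb R^3$, $\mathbb R\times\mathbb S^2$ or $\mathbb S^2$ as appropriate. For a smooth real function $\phi$ with $\Box\phi=f$, put
$$r=|x|,\quad q=\max(t-r,0),\quad E=\|\partial\Gamma^{\le2}\phi\|,\quad X=\|\Gamma^{\le3}\phi\|,\quad F=\|\Gamma^{\le1}f\|.$$

### Previous results

The classical vector field method [K] uses rotations and boosts, which wave operators with different anisotropic light cones do not share. Anisotropic problems were studied by Liess [L] with Fourier methods, and by Anderson [A] with bilinear energy estimates and the scaling field.

Klainerman and Wang [KW] showed that the fields $\Gamma$ alone give decay. They work, by convention, at large times. Their main theorem [KW, Theorem 1.1] states the following for small $\delta>0$. If $\phi$ is supported in $r\le t$, then
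$$|\partial\phi|\lesssim\delta^{-1}\Big[t^{-\frac{1-\delta}2}\langle t-r\rangle^{-\frac12+\delta}\|\partial\Gamma^{\le3}\phi\|+t^{\frac12+\delta}\|\Gamma^{\le2}f\|\Big].\tag{KW1}$$
In general,
$$|\partial\phi|\lesssim\delta^{-1}t^{-\frac12}\langle r\rangle^{\delta}X^{\frac{1-\delta}2}(X+tF+Y)^{\frac{1+\delta}2}+F,\tag{KW2}$$
where $Y=\|r^2\Gamma^{\le3}\phi(0)\|+\int_0^t\|(\tau-r)\partial\Gamma^{\le1}f(\tau)\|_{L^2(r\ge\tau)}\,d\tau$. Their Theorem 1.2(i) improves (KW1), with no support assumption, to
$$|\partial\phi|\lesssim\delta^{-1}\Big[t^{-\frac12}\langle q\rangle^{-1+\delta}\|\partial\Gamma^{\le3}\phi\|+t^{\frac12}\|\Gamma^{\le2}f\|\Big].\tag{KW3}$$

The only proofs I know are the two in [KW].

- The proof of (KW1) and (KW2) splits space into three regions. It uses a degenerate Bochner identity, a weighted version applied twice, an exterior weighted energy estimate, and an anisotropic Sobolev inequality on $\mathbb R\times\mathbb S^2$.
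- The proof of (KW3) uses a Littlewood–Paley decomposition, a second dyadic decomposition of the phase, repeated integration by parts in oscillatory integrals, and interpolation to sum the pieces.

### Results

**Theorem 1.** *Let $t\ge1$ and $x\in\mathbb R^3$. With absolute constants and no support assumption,*
$$|\partial\phi(t,x)|\lesssim\frac1{(t+r)^{1/2}}\left(\frac{E}{1+q}+\frac{tF}{(1+q)^{1/2}}\right),\tag{a}$$
$$|\partial\phi(t,x)|^2\lesssim\frac{(X+F)(X+tF)}{t+r}.\tag{b}$$

Estimate (a) implies (KW1) and (KW3), with no $\delta$-loss and one vector field fewer. Estimate (b) gives
$$|\partial\phi|\lesssim t^{-1/2}X^{1/2}(X+tF)^{1/2}+F.$$
Since $X\le X+tF$, this implies (KW2), with no $\delta$-loss and without $Y$.

Sections 2 and 3 contain the whole proof, which uses none of the tools in the two lists above. The remaining sections are supplements. Section 4 shows that the weight on $E$ in (a) is optimal and recovers the other linear result, [KW, Theorem 1.2(ii)]. Section 5 proves the following.

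**Theorem 2.** *Let $k\ge3$. Consider the system*
$$\Big(-\partial_t^2+\sum_{j=1}^3c_{ij}\partial_j^2\Big)\phi_i=N_i(U),\qquad U=(\partial\phi_1,\dots,\partial\phi_m),\quad 1\le i\le m,$$
*with constants $c_{ij}>0$ and smooth $N(U)=O(|U|^3)$ near $0$. If $\varepsilon=\|\Gamma^{\le k}U\|\big|_{t=0}$ is small enough, there is a unique global solution with $U\in C([0,\infty);H^k)$. Each $\phi_i$ scatters: $\|\partial(\phi_i-\phi_i^+)(t)\|_{H^k}\to0$ for some solution $\phi_i^+$ of the linear equation.*

This contains Theorems 1.3 and 1.4 of [KW], both of which take $k=30$. The first also assumes compact support, separated light cones and no self-interaction. The second also assumes smallness in $L^1$. For isotropic multiple-speed cubic systems, including quasilinear ones, Gao, Li and Yin [GLY] prove global existence under a different hypothesis, smallness in Sobolev norms weighted by $\langle x\rangle^\mu$ with $\mu>0$.

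**Credit.** The operator $K$ below is the translation representation of Lax and Phillips [LP]. Identity (3) is a one-dimensional form of the identities of Klainerman and Sideris [KS], and a Fourier counterpart appears in [KW, §3]. The relevance of spherical bands was also observed in [KW, §3]. The simplification comes from using (3) pointwise on each plane wave, after which there is no oscillation to exploit and nothing to sum. The method relies on constant coefficients.

## 2. Three elementary facts

Until §3.3, $\phi$ is a smooth function of $t$ with values in the Schwartz class.

### 2.1. Plane waves

For $s\in\mathbb R$ and $\omega\in\mathbb S^2$, let $Rg(s,\omega)=\int_{x\cdot\omega=s}g\,dA$ be the Radon transform. Its Fourier transform in $s$ is $\hat g(\rho\omega)$. Fourier inversion and Plancherel's theorem in polar coordinates therefore give the classical formulas
$$g(x)=-\frac1{8\pi^2}\int_{\mathbb S^2}\partial_s^2Rg(x\cdot\omega,\omega)\,d\omega,\qquad\|\partial_sRg\|^2=8\pi^2\|g\|^2.$$
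Translating and dilating $g$ gives $R\partial_j=\omega_j\partial_sR$ and $R(x\cdot\nabla)=(s\partial_s-2)R$. Define
$$T=\partial_sR,\qquad K=(\partial_t-\partial_s)T,\qquad z=s-t.$$
Since $\partial_sT=\omega\cdot T\nabla$, we have
$$\|\partial_s^jTg\|\lesssim\|g\|_{H^j},\qquad\|\partial_s^jK\phi\|\lesssim\|\partial\phi\|_{H^j}.\tag{1}$$

In $\partial_sK\phi=\partial_s^2R\partial_t\phi-\partial_s^3R\phi$, the first term is even and the second is odd under $(s,\omega)\mapsto(-s,-\omega)$. So the inversion formula gives
$$\partial\phi(t,x)=\frac1{8\pi^2}\int_{\mathbb S^2}(-1,\omega)\,\partial_sK\phi(t,x\cdot\omega,\omega)\,d\omega.\tag{2}$$

The rules for $R$ also give
$$KS=(t\partial_t+s\partial_s)K,\qquad(\partial_t+\partial_s)K=-T\Box .$$
Subtracting $t$ times the second relation from the first, we obtain the key identity
$$\boxed{\,z\,\partial_sK\phi=KS\phi+t\,Tf.\,}\tag{3}$$

### 2.2. Suprema on a line

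For $h(s,\omega)$ decaying in $s$, put $h^\sharp(\omega)=\sup_s|h(s,\omega)|$. Integrate $\partial_s(h^2)$ from $s$ to infinity, in the direction in which $|z|$ increases. This gives
$$h^2\le2\int_{\mathbb R}|h|\,|\partial_sh|\,ds,\qquad|z|h^2\le2\int_{\mathbb R}|h|\,|z\partial_sh|\,ds.$$
Integrating in $\omega$,
$$\|h^\sharp\|\le\|h\|+\|\partial_sh\|,\qquad\|(|z|^{1/2}h)^\sharp\|\le\|h\|+\|z\partial_sh\|.\tag{4}$$

### 2.3. Spherical bands

For $t,y>0$, let $\sigma(y)$ be the area of $\{\omega:|x\cdot\omega-t|\le y\}$. By Archimedes' theorem, $x\cdot\omega$ is uniformly distributed on $[-r,r]$, so $\sigma(y)\le4\pi y/\max(r,y)$. The band is empty unless $t\le r+y$, and in that case $t+r\le3\max(r,y)$. Hence
$$\sigma(y)\le\frac{12\pi y}{t+r},\qquad\sigma(y)=0\quad\text{for }y<q.\tag{5}$$
For $\ell>0$ and $p>1$, it follows that
$$\int_{\mathbb S^2}\frac{d\omega}{(\ell+|x\cdot\omega-t|)^p}=p\int_q^\infty\frac{\sigma(y)\,dy}{(\ell+y)^{p+1}}\lesssim_p\frac{(\ell+q)^{1-p}}{t+r}.\tag{6}$$
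By Cauchy–Schwarz, for $a>1/2$,
$$\int_{\mathbb S^2}\frac{|G(\omega)|\,d\omega}{(\ell+|x\cdot\omega-t|)^a}\lesssim_a\frac{(\ell+q)^{1/2-a}}{(t+r)^{1/2}}\,\|G\|.\tag{7}$$

## 3. Proof of Theorem 1

### 3.1. Estimate (a)

Put
$$A=(\partial_sK\phi)^\sharp,\qquad B=(|z|^{1/2}KS\phi)^\sharp,\qquad D=(Tf)^\sharp.$$
By (1) and (4), $\|A\|\lesssim\|\partial\phi\|_{H^2}\lesssim E$ and $\|D\|\lesssim\|f\|_{H^1}\lesssim F$. Using also (3) for $S\phi$,
$$\|B\|\le\|KS\phi\|+\|KS^2\phi+tT(S+2)f\|\lesssim E+tF.$$
By the definition of $A$ and by (3),
$$|\partial_sK\phi|\le\min\Big(A,\ \frac B{|z|^{3/2}}+\frac{tD}{|z|}\Big)\lesssim\frac{A+B}{(1+|z|)^{3/2}}+\frac{tD}{1+|z|}.$$
Insert this in (2) and apply (7) with $\ell=1$:
$$|\partial\phi(t,x)|\lesssim\frac1{(t+r)^{1/2}}\left(\frac{E+tF}{1+q}+\frac{tF}{(1+q)^{1/2}}\right).$$
This proves (a).

### 3.2. Estimate (b)

For every $\ell>0$, identity (3) gives
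$$(\ell+|z|)\,|\partial_sK\phi|\le\ell A+(KS\phi)^\sharp+tD.\tag{8}$$
Let $E_1=\|\partial\Gamma^{\le1}\phi\|_{H^1}$. By (1) and (4), $\|A\|+\|(KS\phi)^\sharp\|\lesssim E_1$. So (2) and (7) give
$$|\partial\phi(t,x)|\lesssim\frac{\ell E_1+E_1+tF}{\ell^{1/2}(t+r)^{1/2}}.$$
It suffices to show that $E_1\lesssim X+F$. Then $\ell=(X+tF)/(X+F)$ gives (b), and if $X+F=0$ any $\ell$ will do.

Only the time derivatives in $E_1$ need attention, since $\partial_t$ is not one of the fields $\Gamma$. The identity $t\frac d{dt}\int h\,dx=\int(S+3)h\,dx$ gives
$$t^2\frac{d^2}{dt^2}\int u^2\,dx=\int(S+3)(S+2)(u^2)\,dx.$$
Expanding both sides,
$$\|\partial_tu\|^2=\|\nabla u\|^2+t^{-2}\|Su\|^2+\big\langle u,\ \Box u+t^{-2}(S^2+5S+3)u\big\rangle.$$
Let $v$ be one of the functions $\Gamma^{\le1}\phi$. For $u=v$, the right side is $O(X^2+XF)$. The same holds for $u=\partial_jv$, because an integration by parts turns the last term into
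$$-\big\langle\partial_j^2v,\ \Box v+t^{-2}(S^2+3S-1)v\big\rangle.$$
Thus $E_1^2\lesssim X^2+XF$, which proves (b).

### 3.3. Removing the Schwartz assumption

Let $\phi$ be smooth, with the relevant norms finite at time $t$. Take a smooth cutoff $\chi$ equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. We apply the estimates to $\phi_n=\chi(x/n)(\phi-c_n)$, where $c_n$ is a constant and $n\ge t$. The $\Gamma$-derivatives of $\chi(x/n)$ are uniformly bounded and supported in $\Omega_n=\{n\le|x|\le2n\}$, and each $\partial_j$ contributes a factor $1/n$.

For (b), take $c_n=0$. The Leibniz rule gives $X[\phi_n]\lesssim X$ and $F[\phi_n]\lesssim F+X/n$.

For (a), let $c_n$ be the mean of $\phi(t,\cdot)$ on $\Omega_n$. Poincaré's inequality and the bound $|\Gamma u|\lesssim n|\partial u|$ on $\Omega_n$ give $\|\Gamma^{\le2}(\phi-c_n)\|_{L^2(\Omega_n)}\lesssim nE$. Hence $E[\phi_n]\lesssim E$ and $F[\phi_n]\lesssim F+E/n$.

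Since $\partial\phi_n(t,x)=\partial\phi(t,x)$ for $n>r$, letting $n\to\infty$ completes the proof of Theorem 1. ∎

## 4. Two linear supplements

### 4.1. Optimality

For free waves, the weight in (a) cannot be improved at any point, however many fields $\Gamma$ are used.

Fix $(t,x)$ with $t\ge1$, and put $\ell=1+q$. Choose $\psi$ with $\hat\psi\in C_c^\infty(0,\infty)$ and $|\psi'|\ge1$ on $[-2,2]$. Consider the free wave
$$\phi(t',x')=\int_{\mathbb S^2}\psi\Big(\frac{x'\cdot\omega-t'}\ell\Big)G(\omega)\,d\omega,\qquad G(\omega)=\overline{\psi'\Big(\frac{x\cdot\omega-t}\ell\Big)}.$$
In this integral, $S$ replaces $\psi(y)$ by $y\psi'(y)$, and $\partial_j$ replaces $(\psi,G)$ by $(\psi',\omega_jG/\ell)$. Plancherel's theorem therefore gives $\|\partial\Gamma^{\le k}\phi\|\lesssim_k\ell^{1/2}\|G\|$.

On the other hand, $|\partial_t\phi(t,x)|=\ell^{-1}\|G\|^2$, and Archimedes' theorem gives $\|G\|^2\ge\sigma(2\ell)\gtrsim\ell/(t+r)$. Hence
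$$|\partial_t\phi(t,x)|\gtrsim_k(t+r)^{-1/2}(1+q)^{-1}\|\partial\Gamma^{\le k}\phi\|.$$
The real part of $\phi$ is a real example.

### 4.2. The frequency-localized estimate

**Proposition 3** ([KW, Theorem 1.2(ii)]). *Let $\phi$ be smooth in $t$ with values in tempered distributions, with $\hat\phi$ supported in $|\xi|\sim\lambda$. Put $M=\|\widehat{\partial\Gamma^{\le2}\phi}(t)\|_{L^\infty_\xi}$. Then, for $t\ge1$,*
$$|\partial\phi(t,x)|\lesssim t^{-1}\lambda^2M+t^{1/2}\lambda F.$$

*Proof.* Suppose first that $\phi$ is Schwartz in $x$. Let $W=(\partial_t-\partial_s)R$, so that $K=\partial_sW$. Then $WS=(t\partial_t+s\partial_s-1)W$ and $(\partial_t+\partial_s)W=-R\Box$. As before, these give $zKu=W(S+1)u+tR\Box u$. Taking $u=S\phi$ and substituting in (3),
$$\partial_sK\phi=z^{-2}W(S^2+S)\phi+z^{-2}tR(S+2)f+z^{-1}tTf.\tag{9}$$

If $\hat g$ is supported in $|\xi|\sim\lambda$, then $|\partial_s^jRg|\lesssim\lambda^j\int_{|\rho|\sim\lambda}|\hat g(\rho\omega)|\,d\rho$. It follows that
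$$|\partial_sK\phi|\lesssim\lambda^3M,\qquad|W(S^2+S)\phi|\lesssim\lambda M.$$
By Cauchy–Schwarz, it also follows that $D_1=\lambda(R(S+2)f)^\sharp+(Tf)^\sharp$ satisfies $\|D_1\|\lesssim\lambda^{1/2}F$.

Use the bound $\lambda^3M$ for $|z|\le\lambda^{-1}$, and (9) otherwise:
$$|\partial_sK\phi|\lesssim\frac{\lambda M}{(\lambda^{-1}+|z|)^2}+\frac{tD_1}{\lambda^{-1}+|z|}.$$
Now apply (2), (6) and (7) with $\ell=\lambda^{-1}$.

In general, apply this to $\chi(x/n)\phi$, where $\hat\chi\in C_c^\infty$ and $\chi(0)=1$. For large $n$ these are Schwartz functions with frequencies $|\xi|\sim\lambda$. The Leibniz rule and Young's inequality give $\limsup M_n\lesssim M$ and $\limsup F_n\lesssim F$ for their norms. ∎

The $L^1$ corollary stated in [KW, Theorem 1.2(ii)] is classical. Kirchhoff's formula bounds a free wave $u(t,x)$ by the mean of $|u(0)|+2t|\partial u(0)|$ over the sphere of radius $t$ about $x$. Integrating along outgoing rays, the mean of any $|g|$ over that sphere is at most $\|\nabla g\|_{L^1}/(4\pi t^2)$. For $f=0$ and $t\ge1$, taking $u=\partial\phi$ gives
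$$|\partial\phi|\lesssim t^{-1}\big(\|\phi(0)\|_{W^{3,1}}+\|\partial_t\phi(0)\|_{W^{2,1}}\big).$$

## 5. Global existence

The rate $t^{-1/2}$ just fails to be square integrable. Nevertheless, (8) gives an $L^2_tL^\infty_x$ bound. This endpoint Strichartz estimate fails for general finite-energy waves [KM] and is restored by angular regularity [MNNO]. Here one scaling field replaces the angular regularity.

**Lemma 4.** *If $\phi$ is smooth on $[0,t_*]\times\mathbb R^3$ and compactly supported in $x$, then, uniformly in $t_*$,*
$$\|\partial\phi\|_{L^2_tL^\infty_x}\lesssim I+\|t^{1/2}F\|_{L^2_t},\qquad I=E(0)+\int_0^{t_*}\|\Gamma^{\le2}f\|\,dt.$$

*Proof.* Let $G(\omega)=\sup_{t,s}|\partial_sK\phi|+\sup_{t,s}|KS\phi|$. Integrate the equations
$$(\partial_t+\partial_s)\partial_sK\phi=-\partial_sTf,\qquad(\partial_t+\partial_s)KS\phi=-T(S+2)f$$
along characteristics. By (1), (4) and Minkowski's inequality, $\|G\|\lesssim I$. From (2), (7) and (8) with $\ell=1$,
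$$|\partial\phi(t,x)|\lesssim\int_{\mathbb S^2}\frac{G(\omega)\,d\omega}{1+|x\cdot\omega-t|}+t^{1/2}F.$$

We use the Hardy–Littlewood inequality $\int|gh|\le\int_0^\infty g^*h^*$, where $*$ denotes decreasing rearrangement [BS, Ch. 2, Theorem 2.2]. By (5), the rearrangement of $(1+|x\cdot\omega-t|)^{-1}$ at $y$ is $O((1+ty)^{-1})$. So, uniformly in $x$, the integral above is at most a constant times
$$\int_0^\infty\frac{G^*(y)}{1+ty}\,dy=\int_0^\infty\frac{t^{-1}G^*(\mu/t)}{1+\mu}\,d\mu.$$
The numerator on the right has norm $\mu^{-1/2}\|G\|$ in $L^2_t(0,\infty)$. Since $\int_0^\infty\mu^{-1/2}(1+\mu)^{-1}d\mu=\pi$, Minkowski's inequality finishes the proof. ∎

**Proof of Theorem 2.** A linear change of $x$ turns each wave operator into $\Box$ and preserves $S$. So Theorem 1 and Lemma 4 apply to each equation.

Suppose first that the data are in $C_c^\infty$. The standard local theory, by Picard iteration in the algebra $H^2$, gives a smooth solution that is compactly supported in $x$ and continues as long as $\|U\|_{H^2}$ stays bounded. Put
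$$e=\|\Gamma^{\le k}U\|,\qquad d=\|\Gamma^{\le k-2}U\|_{L^\infty_x},\qquad Q(t_*)=\sup_{[0,t_*]}\big(e+(1+t)^{1/2}d\big)+\|d\|_{L^2(0,t_*)}.$$

Assume $Q\le1$. In each term of the chain rule for $\Gamma^{\le k}N(U)$, all factors but one carry at most $\lfloor k/2\rfloor\le k-2$ fields. Since $N$ vanishes to third order, $\nu=\|\Gamma^{\le k}N(U)\|$ satisfies $\nu\lesssim d^2e$. Therefore
$$\|\nu\|_{L^1_t}+\|t\nu\|_{L^\infty_t}+\|t^{1/2}\nu\|_{L^2_t}\lesssim Q^3.$$
This controls each part of $Q$:

- The energy inequality gives $e\lesssim\varepsilon+Q^3$.
- Theorem 1(a) for $\Gamma^{\le k-2}\phi_i$, or Sobolev's inequality when $t\le1$, gives $(1+t)^{1/2}d\lesssim e+t\nu\lesssim\varepsilon+Q^3$.
- Lemma 4 for $\Gamma^{\le k-2}\phi_i$ gives $\|d\|_{L^2_t}\lesssim\varepsilon+Q^3$.

Thus $Q\lesssim\varepsilon+Q^3$. Since $Q$ is continuous and $Q(0)\lesssim\varepsilon$, for small $\varepsilon$ we have $Q\lesssim\varepsilon$ throughout, and the solution is global.

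For general data, note that $S$ acts as $x\cdot\nabla$ at $t=0$. Cutting off as in §3.3 and mollifying gives $C_c^\infty$ data of size $O(\varepsilon)$ with $U_n(0)\to U(0)$ in $L^2$. For two bounded solutions, the energy and Gronwall inequalities give
$$\|(U-\tilde U)(t)\|\lesssim\|(U-\tilde U)(0)\|\exp\Big(C\int_0^t\big(\|U\|_{L^\infty}^2+\|\tilde U\|_{L^\infty}^2\big)\,d\tau\Big).$$
This proves uniqueness. It also shows that $U_n$, which is bounded in $L^\infty_tH^k$, converges in $L^\infty_tL^2$ to a global solution $U$. By lower semicontinuity and Fatou's lemma, $N(U)\in L^1([0,\infty);H^k)$. Duhamel's formula then gives both continuity and scattering in $H^k$. ∎
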